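# The number of similar triangles in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any $n$ points in $\mathbb R^3$ span $O(n^{21/10})$ triangles similar to a given triangle. The best previous bound, due to Sharir and Solomon, was $O(n^{15/7})$. The proof adapts the method by which Raz and Sharir count unit-area triangles in the plane. The best known lower bound is quadratic, and we obtain a quadratic upper bound only for points on an algebraic surface of constant degree.

## 1 Introduction

In 1975, Erdős and Purdy [9] studied how many equilateral triangles $n$ points in $\mathbb R^d$ can span. The same question for triangles of an arbitrary fixed shape is one of the basic problems on repeated patterns; see [6, Section 6.1]. In the plane, two vertices leave only two positions for the third, and Elekes and Erdős [7] showed that the resulting quadratic bound is tight for every shape. In $\mathbb R^3$ the third vertex can move along a circle, yet no superquadratic construction is known. Akutsu, Tamaki and Tokuyama [2] proved the upper bound $O(n^{11/5})$, and Agarwal, Apfelbaum, Purdy and Sharir [1] lowered it to $O(n^{13/6})$. Sharir, Sheffer and Zahl [13] obtained $O(n^{15/7+\varepsilon})$, and Sharir and Solomon [14] removed the $\varepsilon$. These results rest on estimates for incidences between points and circles.

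We prove the bound $O(n^{21/10})$. This reduces the excess over the exponent $2$ from $1/7$ to $1/10$. It does not decide whether the true order is quadratic.

Our starting point is the work of Raz and Sharir [12] on unit-area triangles. There, many pairs of points give the same locus for the third vertex. Raz and Sharir count quadruples made of two such pairs, regroup the four points across the pairs, and arrive at an incidence problem in $\mathbb R^4$. They control its degeneracies by means of projective transformations.

For similar triangles the loci are circles, and they almost never coincide. However, if there are too many triangles, then short *chords* of these circles coincide very often. The pairs that share a chord lie in its bisector plane, where they form the graph of an anti-Möbius transformation. We regroup two such pairs as in [12] and again obtain an incidence problem in $\mathbb R^4$. The main new steps are this reduction and the analysis of its complete bipartite subgraphs.

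We borrow three further ideas. Bisectors of consecutive points on a circle were used by Székely [16]. Restricting an energy count to nearby pairs is the proximity method of Solymosi and Zahl [15]. Our count of rich planes is a version of a theorem of Elekes and Tóth [8].

Section 3 treats points on an algebraic surface. Its result is also needed in the general case.

## 2 Similar triangles in three dimensions

**Theorem 1.** *For every nondegenerate triangle $\Delta$, any $n$ points in $\mathbb R^3$ span $O(n^{21/10})$ triangles similar to $\Delta$. The implied constant is absolute.*

We use the following known results.

**Theorem 2 (Szemerédi and Trotter [17]; Beck [4]).** *(i) Given at most $n$ points in $\mathbb R^d$ and $j\ge2$, there are $O(n^2/j^3+n/j)$ lines containing at least $j$ of them. If $j\le\sqrt n$, these lines have $O(n^2/j^2)$ incidences with the points. (ii) If no line contains more than half of $m$ points in the plane, then the points span $\Omega(m^2)$ lines.*

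**Theorem 3 (Guth and Katz [11]).** *Given $m$ points in $\mathbb R^d$ and $D\ge1$, there is a nonzero polynomial $f$ of degree at most $D$ such that each of the $O(D^d)$ connected components (cells) of $\mathbb R^d\setminus Z(f)$ contains $O(m/D^d)$ of the points.*

**Theorem 4 (Fox, Pach, Sheffer, Suk and Zahl [10]).** *Consider a bipartite graph between finite sets $U,V\subset\mathbb R^4$, defined by a semialgebraic relation of constant complexity. If it contains no $K_{t,t}$, then for every $\varepsilon>0$ it has $O_{t,\varepsilon}\big((|U||V|)^{4/5+\varepsilon}+|U|+|V|\big)$ edges.*

We also use Bézout's theorem and these standard facts [3, 5]:

- The sign conditions of $O(1)$ polynomials of degree $O(D)$ on $\mathbb R^2$ have $O(D^2)$ connected components in total.
- A semialgebraic set of constant complexity is a union of $O(1)$ connected real-analytic manifolds, each semialgebraic of constant complexity.
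- If such a set is planar and has dimension at most one, it lies on an algebraic curve of constant degree.

**Lemma 5.** *Let $P$ be a set of at most $n$ points in $\mathbb R^3$. For each plane $\pi$ of a finite family, let $S_\pi\subset P\cap\pi$ be a set with at most half of its points on any line. Then $O(n^3/M^4+n^2/M^2)$ of these planes have $|S_\pi|\ge M\ge 1$.*

**Proof.** We may assume that $M$ is large. By Theorem 2(ii), each such $S_\pi$ has $\Omega(M)$ points $a$ that lie on $\Omega(M)$ lines spanned by $S_\pi$. Under central projection from $a$, the plane $\pi$ becomes a line containing $\Omega(M)$ distinct images of points of $P$. By Theorem 2(i), each $a$ plays this role for $O(n^2/M^3+n/M)$ planes. Sum over $a$ and divide by $\Omega(M)$. ∎

**Proof of Theorem 1.** Let $P$ be the point set, with $n$ large. Scale $\Delta$ and place it in $\mathbb C$ with vertices $0,1,\beta$, so that its largest angle is at $\beta$. Put $\alpha=1-\beta$. The angles at $0$ and $1$ are acute, so
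$$\operatorname{Re}\alpha>0,\qquad \operatorname{Re}\beta>0,\qquad \alpha^2\notin\mathbb R,\qquad \beta/\alpha\notin\mathbb R. \tag{1}$$

A *copy* is an ordered triple $(a,b,c)\in P^3$ similar to $(0,1,\beta)$. Given two vertices of a copy, the third lies on a circle whose axis passes through the given two. Hence two vertices and the plane of a copy determine it up to two choices. We write $\gamma_{ab}$ for the circle on which $c$ must lie.

Set
$$k=n^{1/10},\qquad g=k^4=n^{2/5},\qquad L=(n/k)^{1/2}=n^{9/20},\qquad \sigma=n^{29/100}.$$
Our goal is the bound $O(n^2k)$.

**Chords and flags.** Apply Theorem 3 to $P$ with $D=k$, and let $Z$ be the zero set obtained. By Theorem 12 in Section 3, only $O(n^2k)$ copies have a vertex on $Z$. We delete the points of $Z$ from $P$.

A *chord* is an unordered pair of distinct points of $P$ in the same cell. There are $O(n^2/k^3)$ chords. A *flag* is a triple $(a,b,e)$, where $a,b\in P$ are distinct and the chord $e$ bounds an open arc of $\gamma_{ab}$ free of points of $P$. A circle through a point of $P$ meets $Z$ at most $2k$ times. Thus all but $O(k)$ pairs of consecutive points on $\gamma_{ab}$ are chords, and it suffices to show that there are $O(n^2k)$ flags.

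Let $\pi_e$ be the perpendicular bisector plane of $e$. If $(a,b,e)$ is a flag, then $a,b\in\pi_e$, and the empty arc contains one of the two points of $\gamma_{ab}\cap\pi_e$. Distinct empty arcs are disjoint, so
$$\text{given } a,b,\pi, \text{ at most two flags } (a,b,e) \text{ have } \pi_e=\pi. \tag{2}$$

**The pairs that share a chord.** Identify each bisector plane isometrically with $\mathbb C$. For a chord $e=\{c,c'\}$, let $o\in\pi_e$ be its midpoint, let $h=|cc'|/2$, and put
$$\Gamma_e=\{(a,b)\in\pi_e\times\pi_e : a\ne b,\ c\in\gamma_{ab}\}.$$
The circle $\gamma_{ab}$ is perpendicular to $\pi_e$ and meets it at the ends
$$X=\alpha a+\beta b,\qquad Y=\bar\alpha a+\bar\beta b$$
of a diameter. It passes through $c$ exactly when $o$ lies on the segment $XY$ and $|X-o||Y-o|=h^2$. So $\Gamma_e$ is given by
$$(X-o)\,\overline{(Y-o)}=-h^2. \tag{3}$$
The linear map $(a,b)\mapsto(X,Y)$ is invertible by (1). In these coordinates $\Gamma_e$ is the graph of an anti-Möbius involution. In particular, either of $X,Y$ determines the pair $(a,b)$.

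**Lemma 6.** *(a) A point is the first entry of at most two pairs of $\Gamma_e$, and the second entry of at most two. (b) For any lines $\ell,\ell'$, the set $\Gamma_e\cap(\ell\times\ell')$ has $O(1)$ elements.*

**Proof.** (a) Given $a$, the point $b$ lies on a circle with axis $ac$. The angle at $a$ is acute, so the plane of this circle misses $a$ and differs from $\pi_e$. The other case is symmetric.

(b) The set has constant complexity, so it suffices to show that it is finite. Parametrize the lines by arc lengths $x,y$. Then (3) reads $\lambda_1\lambda_2+h^2=0$, where $\lambda_1=X-o$ and $\lambda_2=\overline{Y-o}$ are nonconstant affine functions of $(x,y)$ with complex coefficients.

If their linear parts are proportional, then $X$ takes at most two values, and we are done. Otherwise $\lambda_1\lambda_2+h^2$ is irreducible. If it had infinitely many real zeros, it would be a constant multiple of a real polynomial. Its unique critical point would then be real. Since the value there is $h^2$, the polynomial itself would be real. But its coefficient of $x^2$ is $\alpha^2\notin\mathbb R$. ∎

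**Cleaning the planes.** For each bisector plane $\pi$, start with $S_\pi=P\cap\pi$. We shrink these sets in four steps. Whenever $a$ or $b$ leaves $S_{\pi_e}$, we discard the flag $(a,b,e)$.

Let $d_0$ be a sufficiently large absolute constant. A *bent curve* is the zero set, in a plane, of an irreducible real polynomial of degree between $2$ and $d_0$. A line meets a bent curve in at most $d_0$ points.

*Step 1: long lines.* Remove from $S_\pi$ all points on lines $\ell\subset\pi$ with $|\ell\cap P|\ge L$. By Theorem 2(i), there are $O(n^2/L^2)=O(nk)$ pairs $(a,\ell)$ with $a\in\ell\cap P$ and $|\ell\cap P|\ge L$. Fix one, and consider the flags $(a,b,e)$ with $\ell\subset\pi_e$.

If $b\notin\ell$, then $b$ determines $\pi_e$, and (2) applies. If $b\in\ell$, then a point $c\in e$ determines the plane $abc$, and hence $b$ and $e$ up to $O(1)$ choices. So there are $O(n)$ such flags. The same holds with $a$ and $b$ interchanged, and we discard $O(n^2k)$ flags in all.

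*Step 2: large planes.* Every line now contains fewer than $L$ points of $S_\pi$. Empty each set with $|S_\pi|\ge 2L$. By (2) and Lemma 5, summed dyadically, this discards $O(n^3/L^2+n^2\log n)=O(n^2k)$ flags.

*Step 3: rich bent curves.* As long as a bent curve in $\pi$ contains at least $\sigma$ points of $S_\pi$, remove these points. Let $R_1,R_2,\dots$ be the groups removed, over all planes, and let $K_i$ be the curve containing $R_i$. We claim that
$$\sum_i|R_i|=O\!\left(\frac{n^3}{k^2\sigma^4}+k^2\sigma L\right). \tag{4}$$

Choose a generic linear projection to $\mathbb R^2$. It is injective on $P$ and on each bisector plane, and it maps the finitely many curves $K_i$ to distinct curves. For every cell $\omega$, apply Theorem 3 to the projection of $P\cap\omega$, with $D=\eta\sigma/k$ for a small constant $\eta>0$. This gives a polynomial $f_\omega$, which divides $\omega$ into *subcells* with $O(n/(k\sigma^2))$ points each.

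At most $O(k^3D)=O(k^2\sigma)$ of the curves $K_i$ project to a component of some $f_\omega$. Since $|R_i|<2L$, they account for the second term in (4).

Any other $K_i$ meets $O(k)$ cells, because it is not contained in $Z$. For each such cell $\omega$, its projection meets $Z(f_\omega)$ in $O(D)$ points and visits $O(D)$ subcells. So all but $O(\eta\sigma)$ points of $R_i$ lie in $O(\eta\sigma)$ subcells. Any $d_0+1$ points of $R_i$ include a noncollinear triple. For small $\eta$, we can therefore greedily extract $|R_i|/6$ disjoint noncollinear triples from $R_i$, each inside one subcell.

A noncollinear triple determines its plane, and groups in the same plane are disjoint, so no triple is extracted twice. The total number of triples inside subcells is $O(n\cdot n^2/(k^2\sigma^4))$. This proves (4).

By (2), each removed point costs $O(L)$ flags. Thus this step discards $O(n^{2.09})$ flags.

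*Step 4: rich lines.* Put $\delta=(\sigma/g)\ln n$. As long as $S_\pi$ is nonempty and some line contains at least $\delta|S_\pi|$ of its points, remove them. This uses $O(g/\sigma)$ lines in each plane.

Fix a chord $e$ and one such line $\ell\subset\pi_e$. By Lemma 6(a), the points $b$ with $(a,b)\in\Gamma_e$ for some $a\in\ell$ lie on a curve of constant degree, which we may take to be at most $d_0$. Each linear component accounts for $O(1)$ flags, by Lemma 6(b). Each bent component accounts for $O(\sigma)$ flags, by Step 3 and Lemma 6(a). The case $b\in\ell$ is symmetric. Hence each chord loses $O(g)$ flags, for a total of $O(gn^2/k^3)=O(n^2k)$.

**Bundles.** Call a pair of $\Gamma_e$ *inner* if $|X-o|<h$ and *outer* if $|X-o|>h$. For all other pairs, $\gamma_{ab}$ has center $o$ and radius $h$, so $a$ lies on a fixed circle about $o$. By Step 3, these pairs give $O(\sigma)$ flags per chord, and we discard them.

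A *bundle* is a subset of some $\Gamma_e$ whose pairs are all inner or all outer. The surviving flags of each chord form two bundles. Discard the bundles with fewer than $g$ pairs, at a total cost of $O(n^2k)$ flags. What remains is controlled by the following estimate.

**Proposition 7.** *Let $S$ be a set of $M$ points in a plane, where $g/2\le M\le n$. Suppose that every algebraic curve of degree at most $d_0$ contains $O(s)$ points of $S$, where $s\ge1$. Consider a collection of bundles in $S\times S$, each of size at least $g$, such that no pair belongs to more than two of them. For every $\varepsilon>0$, their total size is*
$$O_\varepsilon\!\left(n^\varepsilon\,(M/g)^2\big(M^{8/5}s^{1/5}+Ms\big)\right).$$

A plane with a surviving bundle has $g/2\le|S_\pi|<2L$, by Lemma 6(a). Consider those with $M\le|S_\pi|<2M$. By Step 4 and Lemma 5, there are $O(n^3/M^4)$ of them. By (2) and Steps 3 and 4, Proposition 7 applies to each with $s=\delta M\ge\sigma$. Together they carry
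$$O\!\left(\frac{n^{3+\varepsilon}}{g^2}\Big((\delta/M)^{1/5}+\delta\Big)\right)=O(n^{2.098+\varepsilon}\log n)$$
flags, since $\delta=n^{-0.11}\ln n$ and $M=\Omega(n^{0.4})$. Take $\varepsilon=1/1000$ and sum over the $O(\log n)$ dyadic values of $M$. The result is $O(n^{21/10})$. ∎

*Remark.* Steps 1 and 2 alone, with $k=n^{1/9}$, leave $O(L)$ flags per chord and give the bound $O(n^{19/9})$. Proposition 7 is what takes us below that exponent.

**Proof of Proposition 7.** We first arrange that the pairs in a bundle have close neighbors.

**Lemma 8.** *For $1\le D\le\sqrt M$, the set $S$ can be partitioned into classes of size $O(M/D^2)$ so that every $\Gamma_e$ meets only $O(D^2)$ products of two classes.*

**Proof.** Take a square-free polynomial $f$ from Theorem 3, and generic real coordinates $(x,y)$. The system $f=f_y=0$ has $O(D^2)$ solutions, and the rest of $Z(f)$ consists of $O(D^2)$ arcs. Cut the arcs at $O(D^2)$ further points so that each subarc contains $O(M/D^2)$ points of $S$. The cells, subarcs and single points induce the classes.

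By (3), $\Gamma_e$ is parametrized by $X\in\mathbb C\setminus\{o\}$, and $a,b$ are rational functions of constant degree in the real coordinates of $X$. The signs of $f$ and $f_y$ at $a$ and at $b$ divide the parameter domain into $O(D^2)$ connected pieces.

By Lemma 6(a), each cutting point has $O(1)$ preimages. Each preimage lies on a piece of dimension at most one, which has at most four half-branches there. Separating all these preimages therefore leaves $O(D^2)$ connected pieces. On each piece, $a$ stays in one cell, subarc or point, and so does $b$. ∎

Apply the lemma with $D$ a small constant multiple of $\sqrt g$, so that each bundle meets at most $g/2$ products of classes. Within each product, match up the pairs of the bundle, leaving at most one unmatched. A bundle of size $j\ge g$ yields at least $j/4$ matches $\{(a,b),(a',b')\}$.

Following Raz and Sharir, we regroup each match as
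$$\big((a,a'),\,(b,b')\big)\in\mathbb R^4\times\mathbb R^4.$$
Each such quadruple arises at most twice. Let $X',Y'$ be the points associated with $(a',b')$, and put $u=a-a'$ and $v=b-b'$. Then
$$\frac{(X-Y)(X'-Y')}{(X-X')(Y-Y')}=(\beta-\bar\beta)^2\phi,\qquad \phi=\frac{(a-b)(a'-b')}{N(u,v)}, \tag{5}$$
where $N(u,v)=(\alpha u+\beta v)(\bar\alpha u+\bar\beta v)$ is a quadratic form with real coefficients.

**Definition 9.** The quadruple $((a,a'),(b,b'))$ is *admissible* if

- $a\ne a'$ and $b\ne b'$;
- the points $X,Y,X',Y'$ are distinct and $\phi$ is real;
- no reflection of the plane maps $a$ to $a'$ and $b$ to $b'$.

This is a semialgebraic relation of constant complexity.

**Lemma 10.** *Any two distinct pairs of a bundle give an admissible quadruple.*

**Proof.** Translate so that $o=0$. Since the pairs are distinct, $X\ne X'$ and $Y\ne Y'$. The circle $|z|=h$ separates $X,X'$ from $Y,Y'$, so all four points are distinct. By (3), the cross-ratio in (5) equals
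$$\frac{(|X|^2+h^2)(|X'|^2+h^2)}{h^2|X-X'|^2},$$
so $\phi$ is real.

Suppose that a reflection maps $(a,b)$ to $(a',b')$. Extend it to space, preserving both half-spaces. It interchanges the distinct circles $\gamma_{ab}$ and $\gamma_{a'b'}$, whose intersection is $e$. It therefore fixes $o$. It also maps $X$ to $Y'$, contradicting the separation above.

Finally, suppose that $a=a'$. The distance $|ac|$ determines the size of the triangle, so $|ab|=|ab'|$ and $|ob|=|ob'|$. Then $b$ and $b'$ are mirror images in a line through $a$, which we have just excluded. Similarly, $b\ne b'$. ∎

The relation does have large complete bipartite subgraphs. The next proposition, proved in Section 2.1, confines them to curves.

**Proposition 11.** *There are absolute constants $d_0,t_0$ with the following property. Let $U',V'\subset\mathbb C^2$ be finite, and suppose that the elements of $V'$ have at least $t_0$ distinct first entries. If every element of $U'\times V'$ is admissible, then the first entries of the elements of $U'$ lie on an algebraic curve of degree at most $d_0$.*

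The ordered pairs of points in a common class can be split into $O(M/g)$ sets, each having distinct first entries. Fix two such sets $U,V$, and let $J$ be the number of admissible elements of $U\times V$. Note that $|U|,|V|\le M$.

Keep each element of $U$ independently with probability $p=n^{-\varepsilon}/s$. A curve of degree at most $d_0$ contains the first entries of $O(s)$ elements of $U$, and such curves cut out only $n^{O(1)}$ different subsets of $S$. So, for a suitable $t\ge t_0$ depending only on $\varepsilon$, with probability at least $1-n^{-2}$ no such curve contains the first entries of $t$ kept elements.

In that event the sampled graph has no $K_{t,t}$, by Proposition 11. Applying Theorem 4, taking expectations and using concavity, we get
$$pJ=O_\varepsilon\big((pM^2)^{4/5+\varepsilon}+M\big).$$
Hence $J=O_\varepsilon\big(n^{3\varepsilon}(M^{8/5}s^{1/5}+Ms)\big)$. Summing over the $O((M/g)^2)$ choices of $U,V$ and rescaling $\varepsilon$ proves Proposition 7. ∎

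### 2.1 Proof of Proposition 11

Admissible quadruples are zeros of the real quartic polynomial
$$F=\operatorname{Im}\Big[(a-b)(a'-b')\,\overline{N(u,v)}\Big].$$
Let $\mathcal U\supset U'$ be the set of all $(a,a')$ for which $F$ vanishes on $\{(a,a')\}\times V'$. Let $\mathcal V\supset V'$ be the set of all $(b,b')$ for which $F$ vanishes on $\mathcal U\times\{(b,b')\}$. By linear algebra, each set is defined by $O(1)$ polynomials of degree at most four. Decompose both into $O(1)$ connected analytic manifolds of constant complexity.

For large $t_0$, some manifold $\mathcal B\subset\mathcal V$ contains two elements of $V'$ with different first entries. Among the manifolds of $\mathcal U$, consider those whose projection to the $a$-plane has dimension at most one. Their projections together lie on a curve of constant degree. It therefore suffices to show that any other manifold $\mathcal A\subset\mathcal U$ misses $U'$.

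Suppose not. Then $\mathcal A\times\mathcal B$ contains an admissible quadruple. Apart from the equation $F=0$, admissibility is an open condition. We may thus shrink $\mathcal A$ and $\mathcal B$ to connected open subsets so that *every* element of $\mathcal A\times\mathcal B$ is admissible. By analyticity, the values of $a$ on $\mathcal A$ still cover an open set, and $b$ is still nonconstant on $\mathcal B$.

Let $W\subset\mathbb C^4$ be the Zariski closure of $\{(a,a',\bar a,\bar a'):(a,a')\in\mathcal A\}$. It is irreducible, because $\mathcal A$ is a connected analytic manifold. Denote its coordinates by $a,a',\tilde a,\tilde a'$, and put $\tilde u=\tilde a-\tilde a'$. The functions $a,\tilde a$ are algebraically independent on $W$. For each $(b,b')\in\mathcal B$, the following identity holds on $W$:
$$(a-b)(a'-b')\,N(\tilde u,\bar v)=(\tilde a-\bar b)(\tilde a'-\bar b')\,N(u,v). \tag{6}$$
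Write $N=|\alpha|^2u^2+2\kappa uv+|\beta|^2v^2$, where $\kappa=\operatorname{Re}(\alpha\bar\beta)$. Then
$$|\alpha|^2+\kappa=\operatorname{Re}\alpha>0,\qquad |\beta|^2+\kappa=\operatorname{Re}\beta>0. \tag{7}$$

**The functions $a$ and $a'$ are algebraically dependent on $W$.** Then $\mathcal A$ lies on an irreducible complex curve $C\subset\mathbb C^2$ and contains an open part of it. For fixed $(b,b')\in\mathcal B$, the function $\phi$ is holomorphic and real there, so it equals a constant $\phi_0=\phi_0(b,b')$. Put $\mu=(b+b')/2$. The following polynomial in $(a,a')$ vanishes on $C$:
$$
\begin{aligned}
(a-b)(a'-b')-\phi_0N(u,v)={}&aa'-\phi_0|\alpha|^2u^2-\mu(a+a')\\
&+\tfrac12(1-4\phi_0\kappa)\,vu+\mu^2-\tfrac14(1+4\phi_0|\beta|^2)\,v^2.
\end{aligned}
$$

Suppose first that $C$ is not a line. Then these polynomials, for different $(b,b')$, are proportional. Their restrictions to $a=a'$ are monic, so they are equal. Thus $\phi_0$, $\mu$, $(1-4\phi_0\kappa)v$ and $(1+4\phi_0|\beta|^2)v^2$ are constant on $\mathcal B$. By (7), the two bracketed factors cannot both vanish. Hence $v$ is constant as well, and so is $b$, a contradiction.

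Suppose now that $C$ is a line, and fix $(b,b')\in\mathcal B$. Along $C$, the points $X,Y,X',Y'$ are four distinct affine functions of $a$, and
$$(X-Y)(X'-Y')=\chi\,(X-X')(Y-Y')$$
for a constant $\chi\ne0$. At $a=b$ we have $X=Y$, so also $X=X'$ or $Y=Y'$. By symmetry, assume the former.

The functions $X-Y$ and $X-X'$ then have the same zero, so they are proportional. Therefore $X'-Y'=\chi'(Y-Y')$ identically, for a constant $\chi'$. Moreover $\chi'\ne1$, because $X'$ and $Y$ are different functions. At $a=b$ we have $X'=Y$, and it follows that all four points coincide there. This gives $b'=X'=X=b$, contradicting admissibility.

**The functions $a$ and $a'$ are algebraically independent on $W$.** Now both $(a,\tilde a)$ and $(a,u)$ are dominant maps from $W$ to $\mathbb C^2$. A dominant map to $\mathbb C^2$ contracts only finitely many codimension-one subvarieties to points. So, for all but finitely many values of $b$, the fiber $\{a=b\}$ of $W$ is nonempty, and neither $\tilde a$ nor $u$ is constant on any of its components. By (6), $\tilde a'=\bar b'$ on such a fiber.

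Since $b$ takes infinitely many values on $\mathcal B$, the map $(a,\tilde a')$ is not dominant. The closure of its image is an irreducible curve $C\subset\mathbb C^2$, on which both coordinates are nonconstant. We may fix $(b,b')\in\mathcal B$ with $(b,\bar b')\in C$. Conjugation shows that $(\tilde a,a')$ lies on the conjugate curve $\bar C$. As $\dim W\ge2$, we have $W=C\times\bar C$ in these coordinates.

The roots $u_1=-\beta v/\alpha$ and $u_2=-\bar\beta v/\bar\alpha$ of $N(\cdot,v)$ are distinct, by (1) and $v\ne0$. For $j=1,2$, the set $W\cap\{u=u_j\}$ has points with infinitely many different values of $a$. Except for two of these values, $(a-b)(a'-b')\neq0$, and (6) gives $N(\tilde u,\bar v)=0$. So $\tilde u$ takes a single value $w_j$ for infinitely many of them. The map
$$T_j(z,w)=(w+w_j,\ z-u_j)$$
therefore sends infinitely many points of $C$ into $\bar C$, and hence maps $C$ onto $\bar C$.

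The map $T_1^{-1}T_2$ is a nonzero translation preserving $C$, so $C$ is a line, say $w=\theta z+\zeta$. Comparing the slopes of $T_1(C)$ and $\bar C$ gives $1/\theta=\bar\theta$. Thus $\rho(z)=\overline{\theta z+\zeta}$ is an orientation-reversing isometry, with $a'=\rho(a)$ on $\mathcal A$ and $b'=\rho(b)$.

Rotations and translations do not change $\phi$, so we may assume that $\rho(z)=\bar z+\tau$ with $\tau$ real. Then $(a-b)(a'-b')=|a-b|^2>0$, so $N(u,v)$ is real. Substituting $u=2i\operatorname{Im}a-\tau$ and $v=2i\operatorname{Im}b-\tau$, and using (7), we get
$$0=\operatorname{Im}N(u,v)=-4\tau\big(\operatorname{Re}\alpha\cdot\operatorname{Im}a+\operatorname{Re}\beta\cdot\operatorname{Im}b\big).$$
Since $a$ ranges over an open set, $\tau=0$. So $\rho$ is a reflection, which again contradicts admissibility. ∎

## 3 Similar triangles spanned by points on a surface

The next result gives a quadratic bound for points on a surface of constant degree. Its proof uses nothing from Section 2 except the notion of a copy and the circles $\gamma_{ab}$. More general incidence bounds for curves on surfaces appear in [14].

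**Theorem 12.** *Let $P$ be a set of $n$ points in $\mathbb R^3$, and let $f$ be a nonzero polynomial of degree at most $D$, where $D\ge1$. Then $O(Dn^2)$ copies of $\Delta$ in $P$ have a vertex on $Z(f)$.*

**Proof.** The argument is the same for each vertex, so we count the copies with $c\in Z(f)$. Let $m(x)$ be the order of vanishing of $f$ at $x$. For each $c\in P\cap Z(f)$, fix a partial derivative $f_c$ of order $m(c)-1$ with $\nabla f_c(c)\neq0$. Let $\ell_c$ be the line through $c$ in the direction of this gradient.

Fix $a,b$, and let $m_0$ be the minimum of $m$ on $\gamma_{ab}$. Some derivative of order $m_0$ does not vanish identically on this circle. Hence at most $2D$ of its points have $m(c)>m_0$. These points give $O(Dn^2)$ copies in all.

In every remaining copy, $m(c)=m_0\ge1$, so $f_c$ vanishes on $\gamma_{ab}$. The tangent to $\gamma_{ab}$ at $c$ is therefore orthogonal to $\ell_c$. This tangent is normal to the plane $abc$, so that plane contains $\ell_c$.

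At least one of $a,b$ lies off $\ell_c$. That vertex and $c$ determine the plane, and hence the copy up to two choices. There are thus only $O(n^2)$ remaining copies. ∎
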